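\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathbf U}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Spectral rigidity of elliptic Lagrangian solutions of\\
the planar three-body problem via complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four essential Floquet multipliers of an elliptic Lagrangian solution depend on a mass parameter $\beta\in[0,9]$ and on the eccentricity $e\in[0,1)$. Their qualitative type is now known for all $(\beta,e)$, through the work of Hu, Long and Sun and its recent completion by Hu and Wu. In this paper we study the multipliers themselves. We prove that they determine $\beta$ and $e$ uniquely whenever none of them is real and positive. This covers five of the six regions of the stability diagram, including both stable ones. There the characteristic polynomial is a global real analytic coordinate system, and we find its range in closed form. In the sixth region uniqueness fails almost everywhere. We also prove a monotonicity law in $e$ for both $\omega$-degeneracy curves and every $\omega\ne1$ on the unit circle.
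\end{abstract}

{\bf Keywords:} three-body problem, Lagrangian solution, Floquet multiplier, inverse spectral problem.

{\bf AMS Subject Classification:} 70F07, 37J25, 34A55, 34M35

\section{Introduction and main results}

Three point masses $m_1,m_2,m_3>0$ at positions $q_1,q_2,q_3\in\R^2$ move under gravity according to
\[
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{\|q_j-q_i\|^3},\qquad i=1,2,3.
\]
Lagrange found in 1772 the motions in which the triangle stays equilateral while its vertices describe Kepler ellipses of a common eccentricity $e$. The masses enter the linearized problem only through
\[
\beta=\frac{27(m_1m_2+m_2m_3+m_3m_1)}{(m_1+m_2+m_3)^2}.
\]
With the true anomaly $t$ as time, the essential part of that problem (\cite{MS}, \cite[(2.29)]{HLS}) is $\mathcal A(\beta,e)x=0$, where
\begin{equation}\label{op}
\mathcal A(\beta,e)=-\frac{d^2}{dt^2}-1+\frac1{2(1+e\cos t)}\left(3+\sqrt{9-\beta}
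\begin{pmatrix}\cos2t&\sin2t\\ \sin2t&-\cos2t\end{pmatrix}\right)
\end{equation}
and $(\beta,e)\in[0,9]\times[0,1)$. Let $M=\gamma_{\beta,e}(2\pi)\in{\rm Sp}(4)$ be its monodromy matrix, and let $\U$ be the unit circle.

The circular case goes back to Gascheau and Routh. In 1971, Tschauner \cite{Ts} split the elliptic equations into two systems of order two. Roberts \cite{Ro} and Mart\'inez, Sam\`a and Sim\'o \cite{MSS} combined perturbation methods with numerical computation, and the latter authors drew a diagram with six regions. For a numerical study of the frequencies see \cite{RNE}.

In 2012, Hu, Long and Sun \cite{HLS} treated the whole parameter rectangle by index theory. Their main theorem gives three curves $\beta_s(e)\le\beta_m(e)\le\beta_k(e)$ across which the stability changes. For each $\omega\in\U\setminus\{1\}$ they also obtained two analytic curves $\beta_1(e,\omega)$, $\beta_2(e,\omega)$ on which $\omega$ is a multiplier. Estimates for the regions followed in \cite{HOW,HOS}.

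In 2026, Hu, Wu and Zhu \cite{HWZ} proved that $\beta_s<\beta_m$ for $e>0$. Wang and Zhou \cite{WZ} related the spectrum to Tschauner's arcs
\[
\beta_\pm(e)=5+e^2\pm2\sqrt{2(1-e^2)(2+e^2)} .
\]
Hu and Wu \cite{HW1} then established the complete diagram, with all Jordan forms. They proved that $\beta_s$ decreases, that $\beta_m$ has a single maximum, and that the trace is monotone along the arc $\beta_-$. Sharp asymptotics as $e\to1$ are given in \cite{HW1,HW3}.

These results give the type of the spectrum at every point, and its behaviour along special curves and near collision. Here we ask which spectra occur, and how many parameter pairs produce each one. We know of no earlier answer, even for the stable regions.

Write
\[
\det(\lambda-M)=\bigl(\lambda^2-(2-X_+)\lambda+1\bigr)\bigl(\lambda^2-(2-X_-)\lambda+1\bigr).
\]
Thus a pair of multipliers $\exp(\pm2\pi i\nu)$ corresponds to $X=4\sin^2\pi\nu$. To know the spectrum is to know
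\[
\Phi(\beta,e)=(X_++X_-,\;X_+X_-)\in\R^2 .
\]
Let $\Omega=\{0<e<1,\ 0<\beta<\beta_+(e)\}$. Let $\Omega_R$, $\Gamma$ and $\Omega_C$ be the parts of $\Omega$ where $\beta<\beta_-(e)$, $\beta=\beta_-(e)$ and $\beta>\beta_-(e)$, respectively.

\begin{theorem}\label{T1}
(i) If $\gamma_{\beta,e}(2\pi)$ has no positive real eigenvalue, then no other point of $[0,9]\times[0,1)$ gives the same spectrum. This hypothesis holds exactly when $0<\beta<\beta_+(e)$.

(ii) $\Phi$ is a real analytic diffeomorphism of $\Omega$ onto an open subset of $\R^2$.

(iii) Almost every point of the remaining region $\beta_+(e)<\beta<9$ shares its spectrum with another point of that region.
\end{theorem}

The range is explicit. Put $X_*=4\sin^2(\pi/\sqrt2)$ and define $\varphi$ on $(0,\infty)$ by
\[
\varphi(4\sin^2\pi\nu)=4\sin^2\bigl(\pi\sqrt{1-\nu^2}\bigr)\quad(1/\sqrt2\le\nu<1),\qquad
\varphi(\xi)=\xi\quad(\xi\ge X_*).
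\]
We have $\varphi(\xi)\ge\xi$, because $1-\nu\le\sqrt{1-\nu^2}\le\nu$ for these $\nu$.

\begin{theorem}\label{T2}
(i) On $\Omega_R$ the numbers $X_\pm$ are real and distinct. Label them so that $X_-<X_+$. Then $(X_-,X_+)$ is a diffeomorphism of $\Omega_R$ onto $\{X_->0,\ X_+>\varphi(X_-)\}$.

(ii) Along $\Gamma$, the number $X_+=X_-$ increases strictly with $e$ from $X_*$ to $\infty$.

(iii) On $\Omega_C$ we have $\{X_+,X_-\}=\{4\sin^2\pi\nu,\,4\sin^2\pi\bar\nu\}$, where $\nu$ is a diffeomorphism of $\Omega_C$ onto
$\{\nu\in\C:\ \frac12<\Re\nu<1,\ \Im\nu>0,\ \Re(\nu^2)<\frac12\}$.
\end{theorem}

Part (ii) is due to Hu and Wu \cite{HW1}; it comes out of our proof again. For the stable solutions we obtain the following description.

\begin{corollary}\label{C3}
Let $0<e<1$. On the two stable regions $\{0<\beta<\beta_s(e)\}$ and $\{\beta_m(e)<\beta<\beta_k(e)\}$ the multipliers can be written as $\exp(\pm2\pi i\nu_1)$, $\exp(\pm2\pi i\nu_2)$, where $(\nu_1,\nu_2)$ is a real analytic diffeomorphism onto
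\[
\{0<\nu_1<\tfrac12<\nu_2<1,\ \nu_1^2+\nu_2^2>1\}\quad\text{and}\quad
\{\tfrac12<\nu_1<\nu_2,\ \nu_1^2+\nu_2^2<1\},
\]
respectively.
\end{corollary}

The proof also shows in which direction the multipliers move.

\begin{theorem}\label{T4}
(i) On $\Omega_R$ we have $\partial_eX_+>0$ and $\partial_\beta X_->0$. Along every parabola $\beta={\rm const}\cdot(1-e^2)$ in $\Omega_R$ we have $dX_+/de>0>dX_-/de$.

(ii) For every $\omega\in\U\setminus\{1\}$ the $\omega$-degeneracy curves can be labelled so that, for $0<e<1$,
\[
\beta_1(e,\omega)<\beta_2(e,\omega),\qquad
\frac d{de}\,\frac{\beta_1(e,\omega)}{1-e^2}<0<\frac d{de}\,\frac{\beta_2(e,\omega)}{1-e^2}.
\]
\end{theorem}

Part (ii) sharpens the inequality $\beta_s'<0$ of \cite{HW1} and extends it from $\omega=-1$ to all $\omega\neq1$.

The main difficulty is to show that the Jacobian of $\Phi$ never vanishes on $\Omega$. Starting from Tschauner's splitting, we express both partial derivatives of $X_\pm$ through two Fourier coefficients of one periodic function. On $\Omega_R\cup\Gamma$ we compute these coefficients by shrinking the circle of real times to a slit in the complex plane, where a Riccati equation controls the integrands. Here we factor the monodromy at the two ends of the slit, a device that Hu and Wu \cite{HW1,HW2} used to bound geometric multiplicities. On $\Omega_C$ we use instead an exact formula for the $H^{1/2}$ seminorm of the periodic function.

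Section 2 contains the splitting and the derivative formulas. Sections 3 and 4 treat $\Omega_R\cup\Gamma$ and $\Omega_C$. The global statements are proved in Section 5, and Section 6 compares them with the known diagram.

\section{Preliminaries}

\subsection{Known facts and the limit $e\to1$}

We use the following results of \cite{HLS}, numbered as in the arXiv version.

\begin{itemize}
\item[(H1)] (Theorem 1.1, \S3.) If $\beta>0$, then $1$ is not a multiplier, so $X_\pm\ne0$. If $\beta=0$, then $X_\pm=0$. At $(9,0)$ we have $X_\pm=2-2\cosh(\sqrt2\pi)$.
\item[(H2)] (Theorem 1.7, Corollary 5.4.) Given $\beta_0\in(0,9]$, for all $e$ near $1$ the operator $\mathcal A(\beta_0,e)$ is positive under every condition $x(t+2\pi)=\omega x(t)$, $\omega\in\U$.
\item[(H3)] (Theorems 1.2, 1.5, 6.3.) For $\omega\in\U\setminus\{1\}$, the set where $\omega$ is a multiplier is the union of two real analytic graphs $\beta=\beta_i(e,\omega)$, $0\le e<1$. For $\omega=-1$ they leave $(3/4,0)$ with slopes $\mp\sqrt{33}/4$.
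\item[(H4)] (Theorem 1.2.) On the two regions in Corollary \ref{C3}, $M$ is strongly stable with no real eigenvalue. Nowhere else does it have four distinct eigenvalues on $\U$.
\end{itemize}

Put $\rho=1+e\cos t$.

\begin{lemma}\label{infty}
For every $\beta_0>0$, $|X_\pm|\to\infty$ as $e\to1$, uniformly for $2\beta_0\le\beta\le9$.
\end{lemma}

\begin{proof}
The positive function $\rho$ is annihilated by $-d^2/dt^2-1+1/\rho$. Hence $\mathcal A(9,e)\ge1/(2\rho)$ for every $\omega$, as noted in \cite{WZ}. Since $\mathcal A$ is affine in $\sqrt{9-\beta}$, (H2) gives $\epsilon>0$ such that $\mathcal A(\beta,e)\ge\epsilon/\rho$ for all $\beta\ge2\beta_0$, all $\omega$, and all $e$ near $1$.

Now we use Agmon's weight argument. Let $x$ be a Floquet solution with multiplier $\lambda$, and define $k$ by $\log|\lambda|=k\int_0^{2\pi}\rho^{-1/2}$. Put $\psi=\exp(-k\int_0^t\rho^{-1/2})$. Then $\psi x$ has multiplier $\lambda/|\lambda|$, and
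\[
(\mathcal A\psi x,\psi x)_{L^2}=\int_0^{2\pi}\dot\psi^2|x|^2=k^2\int_0^{2\pi}|\psi x|^2/\rho .
\]
So $k^2\ge\epsilon$. Finally, $\int_0^{2\pi}\rho^{-1/2}\to\infty$ as $e\to1$.
\end{proof}

\subsection{Tschauner's splitting}

For $\beta<9$ put
\[
\eta=\sqrt{1-e^2},\quad q=\frac e{1+\eta},\quad \delta=\sqrt{9-\beta},\quad
\kappa=\frac{3e^2}\delta,\quad S=\delta+\kappa,\quad D=\delta-\kappa ,
\]
and let $c$ be either root of
\begin{equation}\label{c}
c^2=D^2-8\eta^2=S^2-12+4\eta^2=\frac{(\beta-\beta_-)(\beta-\beta_+)}{9-\beta}.
\end{equation}
Let $\zeta=\exp(it)$ and $\theta=\zeta\,d/d\zeta$. Then $\rho=1+\frac e2(\zeta+\zeta^{-1})$ vanishes at $-q$ and $-1/q$, and $(\theta\rho)(-q)=\eta$. In the variables $Z=(ix_1-x_2,\,-ix_1-x_2)^T$, the equation $\mathcal Ax=0$ reads
\begin{equation}\label{Z}
\theta^2Z=Z-\frac{\mathcal K}{2\rho}Z,\qquad
\mathcal K=\begin{pmatrix}3&-\delta\zeta^2\\-\delta\zeta^{-2}&3\end{pmatrix}.
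\end{equation}
With $g=\delta\zeta^2-\kappa$ and $g^*=\delta\zeta^{-2}-\kappa$, consider the system for $F=(f,\tilde f)^T$
\begin{equation}\label{F}
\theta F=\frac E{4\rho}F,\qquad E=\begin{pmatrix}c&g\\-g^*&-c\end{pmatrix}.
\end{equation}
We have
\[
E^2=c^2-gg^*=4\eta^2-24\rho+12\rho^2,\qquad \theta^2\rho=\rho-1,\qquad(\theta\rho)^2=\rho^2-2\rho+\eta^2 .
\]
These identities show that $Z=\sqrt\rho\,F$ solves \eqref{Z}. For $c\ne0$, the roots $\pm c$ give complementary spaces of solutions. This is the splitting of \cite{Ts} in complex notation.

Let $T(\zeta)\in{\rm SL}(2,\C)$ be the monodromy of \eqref{F} along a loop based at $\zeta$ that goes once counterclockwise around $[-q,0]$. It is holomorphic in $\{|\zeta|<1/q\}\setminus[-q,0]$. Put $X(c)=2-\tr T$. Then $X_\pm=X(\pm c)$, also for $c=0$ by continuity. On $\Omega_R$ the subscript $+$ will refer to the positive root; we shall see that this agrees with Theorem \ref{T2}.

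On $|\zeta|=1$, conjugating $F$ and exchanging its components gives $X(\bar c)=\overline{X(c)}$. For $e=0$ the system for $(\zeta^{-1}f,\zeta\tilde f)$ has constant coefficients, and
\begin{equation}\label{circ}
X(c)=4\sin^2\pi\nu,\qquad \nu^2=(1-c)/2,\qquad c^2=1-\beta .
\end{equation}

\subsection{The derivatives of $X$}

Define
\[
N=2\pi i\left(T-\tfrac12\tr T\right)=\begin{pmatrix}n&-P\\Q&-n\end{pmatrix},\qquad
H=\tfrac12\tr(EN)=cn+\tfrac12(g^*P+gQ).
\]
From $4\rho\,\theta N=[E,N]$ we get
\begin{equation}\label{N}
2\rho\,\theta P=cP+gn,\qquad 2\rho\,\theta Q=-cQ-g^*n,\qquad 4\rho\,\theta n=gQ-g^*P,
\end{equation}
and $\theta H=\delta(\zeta^2Q-\zeta^{-2}P)$. If $F$ solves \eqref{F}, so does $(\tilde f(1/\zeta),f(1/\zeta))^T$. Hence $n(1/\zeta)=n(\zeta)$ and $Q(\zeta)=P(1/\zeta)$. On $|\zeta|=1$ write $P=\sum\mu_j\zeta^j$ and $n=\sum n_j\zeta^j$, and let $\av\cdot$ denote the mean value. Set
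\[
A=\mu_2,\qquad B=\mu_1,\qquad C=\mu_0,\qquad G=eA+B,
\]
\[
W=4\delta G+3eD(C-A),\qquad \tau=\delta+3\kappa,\qquad \Lambda=\tau(6D/\delta-4\eta^2).
\]
If $c$ is regarded as a free variable, all these quantities and $X$ are analytic in $(\delta,e,c)$. From now on $0<e<1$ and $0<\beta<9$, unless stated otherwise.

\begin{lemma}\label{rel}
We have
\begin{align}
Dn_1&=(2-c)B+2eA=2G-cB,\label{r1}\\
Dn_0&=(4\eta^2-c)A+2e(1-\beta/\delta^2)G,\label{r2}\\
\Lambda G&=cW-4\eta^2\tau eA.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $\zeta$ in the first equation of \eqref{N} is \eqref{r1}. The coefficients of $\zeta^2$ and $\zeta^0$ are
\[
(4-c)A+e(B+3\mu_3)=\delta n_0-\kappa n_2,\qquad cC=e(B-\mu_{-1})-\delta n_2+\kappa n_0 .
\]
The coefficients of $\zeta$ in the equations for $\theta n$ and $\theta H$ are
\[
4n_1+4en_2=SB-\delta\mu_3-\kappa\mu_{-1},\qquad 2cn_1=SB-3\delta\mu_3+\kappa\mu_{-1}.
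\]
The last two equations determine $\delta\mu_3+en_2$ and $\kappa\mu_{-1}+3en_2$. Since $\delta\kappa=3e^2$, the previous two become
\[
\delta^2n_0=\delta(4-c)A+e\delta B+\tfrac{3e}2\bigl(SB-(2+c)n_1\bigr),\qquad
3ecC=3e\kappa n_0+\tfrac\delta2\bigl((6-c)n_1-DB\bigr).
\]
Multiply both by $D$. By \eqref{r1} and \eqref{c}, the first gives \eqref{r2}, and then the second gives \eqref{r3}.
\end{proof}

\begin{proposition}\label{der}
Where $c\ne0$, the function $X=X(c)$ of $(\beta,e)$ satisfies
\begin{equation}\label{dX}
c\delta\,dX=A\,d\beta+\frac{2\beta}{\eta^2}G\,de
=\beta\Bigl(A\,d\log\frac\beta{\eta^2}+\frac{2B}{\eta^2}\,de\Bigr).
\end{equation}
Moreover $(X_+-X_-)/c\to-4\delta A/(SD)$ as $(\beta,e)$ tends to a point of $\Gamma$.
\end{proposition}

\begin{proof}
Variation of constants gives $dX=-\frac12\av{d(H/\rho)}$, where $d$ does not act on $P,Q,n$. Let $\hat\mu_j,\hat n_j$ be the Fourier coefficients of $P/\rho$ and $n/\rho$. Then $\av{H/\rho}=c\hat n_0+\delta\hat\mu_2-\kappa\hat\mu_0$. By \eqref{N}, $2j\mu_j=c\hat\mu_j+\delta\hat n_{j-2}-\kappa\hat n_j$. The cases $j=0,2$ give
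\begin{equation}\label{hat}
c\hat\mu_0=\kappa\hat n_0-\delta\hat n_2,\qquad c(\delta\hat\mu_2+\kappa\hat\mu_0)=4\delta A-SD\hat n_0 .
\end{equation}
Since $\delta\,\partial_\delta\kappa=-\kappa$ and $c\delta\,\partial_\delta c=SD$, the second identity says that $c\,\partial_\delta X=-2A$. This is $c\delta\,\partial_\beta X=A$. The derivative of $X$ in the free variable $c$ is $-\hat n_0/2$, so the same identity at $c=0$ gives the stated limit.

For the derivative in $e$ we use $e\partial_e\kappa=2\kappa$, $ce\,\partial_ec=2(e^2+\kappa^2)$ and $e\partial_e\rho^{-1}=\rho^{-2}-\rho^{-1}$. Since $\theta(\theta\rho/\rho)=1/\rho-\eta^2/\rho^2$, integration by parts gives
\[
\eta^2\av{H/\rho^2}=\av{H/\rho}+\delta e(\hat\mu_3-\hat\mu_1).
\]
Multiplying $P/\rho$ and $n/\rho$ by $\rho$ and comparing coefficients, we find
\[
e(\hat\mu_3-\hat\mu_1)=2(A-eB)+(e^2-2)\hat\mu_2+e^2\hat\mu_0,\qquad
e^2\hat n_2=(2-e^2)\hat n_0+2(en_1-n_0).
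\]
Therefore
\[
-2e\eta^2\partial_eX=e^2(c\hat n_0+D\hat\mu_0)+2\delta(A-eB)-2\eta^2(\delta\hat\mu_2+\kappa\hat\mu_0)+2\eta^2(e^2+\kappa^2)\hat n_0/c .
\]
Multiply by $c$ and insert \eqref{hat} and the formula for $\hat n_2$. The coefficient of $\hat n_0$ is $e^2c^2+D(e^2S-2\delta)+2\eta^2(\delta^2+e^2)=0$. What remains is
\[
-e\eta^2c\,\partial_eX=\delta\bigl(D(n_0-en_1)+c(A-eB)-4\eta^2A\bigr)=-2e\beta G/\delta,
\]
by \eqref{r1} and \eqref{r2}.
\end{proof}

\section{Study on the region $\Omega_R\cup\Gamma$}

In this section $(\beta,e)\in\Omega_R\cup\Gamma$, and $c$ is either of the real roots of \eqref{c}. By (H1), \eqref{circ} and connectedness, $X>0$. The number $D$ increases with $\delta$, so $\sqrt8\,\eta\le D<2+\eta^2$. Consequently
\begin{equation}\label{ineq}
|c|<D<3,\quad |c|<1+e^2,\quad e^2<\kappa<\delta,\quad S<4,\quad SD\ge3|c|,\quad\Lambda>0 .
\end{equation}
For the bound on $SD$, note that $S^2D^2=(c^2+12-4\eta^2)(c^2+8\eta^2)\ge12c^2$.

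Put $m=D-6\eta^2/\delta$. Then $m^2-c^2=4\eta^2\beta/\delta^2$, and $m\to1+e^2$ as $\beta\to0$. So $|c|<m<D$. The numbers
\[
U=\frac{\delta(3m-\delta c)}{2\eta\beta},\qquad V=\frac{\delta(\delta m-3c)}{2\eta\beta}
\]
satisfy $U>0$ and $U^2-V^2=1$.

\subsection{The two ends of the slit}

For $F=(f,\tilde f)^T$ let $F^\perp$ be the row $(\tilde f,-f)$.

{\bf (A)} {\it The point $\zeta=0$.} The system for $(\zeta^{-1/2}f,\zeta^{1/2}\tilde f)$ has a simple pole with exponents $\pm1$. With $\phi=\delta/(3e)$, the Frobenius method gives solutions of \eqref{F} of the form
\[
F_0=L\begin{pmatrix}\zeta^{3/2}(1+\cdots)\\-3\phi\zeta^{1/2}(1+\cdots)\end{pmatrix},\qquad
\widehat F_0=\begin{pmatrix}\zeta^{-1/2}(1+f_1\zeta+f_2\zeta^2+\cdots)\\ \phi\zeta^{-3/2}(1+h_1\zeta+h_2\zeta^2+\cdots)\end{pmatrix}+F_0\log\zeta .
\]
At first order, $e(f_1+h_1)=2+c$ and $e(3f_1-h_1)=6-c$. At second order,
\[
e(3f_2+h_2)+2eL=(c-2)f_1+e+\frac{\delta^2}{3e},\qquad
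e(3f_2+h_2)-6eL=(2-c)h_1+3e+\frac{\kappa^2}e .
\]
Hence
\begin{equation}\label{end0}
f_1=\frac2e,\qquad h_1=\frac ce,\qquad L=-\frac\beta{6e^2},\qquad
\widehat F_0^\perp F_0=4\phi L=-\frac{2\beta\delta}{9e^3}.
\end{equation}

{\bf (B)} {\it The point $\zeta=-q$.} Here $E$ has eigenvalues $\pm2\eta$, and the exponents are $\pm\frac12$. An eigenvector for $-2\eta$ is $v=(qp,1/q)^T$, where
\[
p=\frac{2\eta-c}{\delta-\kappa q^2}=\frac{\delta(2\eta-c)}{\delta m+6\eta}=\frac V{1+U}.
\]
The last equality follows by cross-multiplying and using $\delta^2(m^2-c^2)=4\eta^2\beta$. There are solutions
\[
F_1=\rho^{1/2}(v'+O(\rho)),\qquad \widehat F_1=\rho^{-1/2}(v+O(\rho))+F_1\log\rho ,
\]
with $E(-q)v'=2\eta v'$. Inserting $\sqrt\rho\,\widehat F_1$ in \eqref{Z} gives $v'=-\mathcal K(-q)v/(2\eta^2)$. Thus
\begin{equation}\label{end1}
\widehat F_1^\perp F_1=v^\perp v'=\frac{\delta(1-p^2)}{2\eta^2}=\frac\delta{\eta^2(1+U)}\ne0 .
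\end{equation}

{\bf (C)} {\it The slit.} For $\zeta=-x$ with $0<x<q$, put
\[
u=\tfrac e2(x^{-1}+x)>1,\qquad w=\tfrac e2(x^{-1}-x)>0,\qquad\sigma=u-1=-\rho .
\]
Then $exg^*=Sw+Du>0$. For $j=0,1$ let $k_j(x)$ be the ratio $f/\tilde f$ for the solution $F_j$. It is real. Let $z_j=g^*k_j+c$.

\begin{lemma}\label{bar}
On $(0,q)$ we have $-6w<z_1<0<z_0<6w$.
\end{lemma}

\begin{proof}
Put $\ell=-\theta g^*/g^*=2\delta/(\delta-\kappa x^2)$. By \eqref{ineq}, $\ell|c|\le6$. Also $\ell w\le2u$, since this is equivalent to $\kappa(1+x^2)\le2\delta$. By \eqref{F}, both $z_j$ solve
\[
4\sigma\,\theta z=4\eta^2+24\sigma+12\sigma^2-z^2-4\sigma\ell(z-c),\qquad\theta=x\,d/dx .
\]
We have $\theta w=-u$ and $w^2=\eta^2+\sigma(1+u)$. So at a point where $z=\lambda w$, with $\lambda$ a constant,
\[
4\sigma\,\theta(z-\lambda w)=(4-\lambda^2)\eta^2+\sigma\bigl[(12-\lambda^2)(1+u)+4\lambda u-4\ell(\lambda w-c)\bigr].
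\]
This is positive for $\lambda=0$ and negative for $\lambda=\pm6$. Hence the strip $0<z<6w$ is invariant for increasing $x$, and the strip $-6w<z<0$ is invariant for decreasing $x$. By (A) and (B), $z_0/w\to2$ as $x\to0$, and $z_1/w\to-2$ as $x\to q$.
\end{proof}

In particular $r=2/(k_0-k_1)$ is positive on $(0,q)$.

\subsection{Integral formulas and signs}

\begin{proposition}\label{int}
We have
\begin{align*}
\frac AX&=\frac{c\delta}\beta-\frac\eta\delta(U+1)-\int_0^q xr\,dx,\\
\frac{n_1}X&=\frac{3e(2+c)}{2\beta}+\frac{q\eta}\delta V+\int_0^q\frac{k_0+k_1}2\,r\,dx,\\
\frac CX&=\frac{18e^2}{\beta\delta}-\frac{q^2\eta}\delta(U-1)-\int_0^q\frac{k_0k_1}x\,r\,dx .
\end{align*}
\end{proposition}

\begin{proof}
The numbers $A,n_1,C$ are the integrals of $\zeta^2Q$, $\zeta n$, $P$ against $d\zeta/(2\pi i\zeta)$ over the unit circle. We shrink this circle to the two sides of the slit and two small circles around its ends.

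The local monodromies at $0$ and $-q$ are $T_j=-(I+2\pi iR_j)$, $j=0,1$, where $R_j\widehat F_j=F_j$ and $R_jF_j=0$. We have $T=T_0T_1$ on the upper side of the slit and $T=T_1T_0$ on the lower side. Thus $X=4\pi^2\tr(R_0R_1)$, and on the upper and lower sides respectively,
\[
\frac NX=-\frac{R_0+R_1}{\tr(R_0R_1)}\mp\pi i\,\Pi,\qquad
\Pi=\frac{[R_0,R_1]}{\tr(R_0R_1)}=\frac r2\begin{pmatrix}k_0+k_1&-2k_0k_1\\2&-k_0-k_1\end{pmatrix}.
\]
The last equality holds because $\Pi F_0=F_0$ and $\Pi F_1=-F_1$. The upper side is traversed from $0$ to $-q$. So the slit carries the density $-\Pi\,dx/x$, which gives the three integrals.

Each $R_j$ is a constant multiple of $F_jF_j^\perp$. Hence near the $j$th end, $N/X$ equals
\[
-\widehat F_j\widehat F_j^\perp/(\widehat F_j^\perp F_j)
\]
plus a combination of products of two solutions, one of which is $F_j$. In the three integrands, such products and the logarithmic terms are $O(|\zeta|\log^2|\zeta|)$ near $0$ and $O(\log^2|\rho|)$ near $-q$. They contribute nothing as the small circles shrink.

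By \eqref{end0}, the circle around $0$ therefore contributes $9e^3/(2\beta\delta)$ times $2\phi^2h_1$, $\phi(f_1+h_1)$ and $2f_1$. These are the first terms of the three formulas. By \eqref{end1}, the residue at $-q$ of the polar part of $N\,d\zeta/(X\zeta)$ is $-(\eta/\delta)(1+U)vv^\perp$. Since $(1+U)(1,p,p^2)=(U+1,V,U-1)$, it gives the second terms.
\end{proof}

\begin{proposition}\label{sign}
The numbers $A,B,C$ are real, and:

(i) $A<0$ if $c\le0$;

(ii) $C>e^2A$, so $C>A$ whenever $A\le0$;

(iii) $B>0$, and $B/X\ge e\delta|c|/(2\beta)$ if $c\le0$;

(iv) $G>0$ if $c\ge0$.
\end{proposition}

\begin{proof}
Reality and (i) follow at once from Proposition \ref{int} and \eqref{r1}.

(ii) By Lemma \ref{bar} and \eqref{ineq},
\[
(z_0-c)(z_1-c)\le|c|(|c|+6w)\le(Sw+Du)^2 .
\]
That is, $k_0k_1\le e^2x^2$. Therefore
\[
\frac{C-e^2A}X\ge\frac{e^2(18-\delta^2c)}{\beta\delta}+\frac\eta\delta\bigl(e^2(U+1)-q^2(U-1)\bigr)>0 .
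\]

(iii) By \eqref{r1} and $e=q(1+\eta)$,
\[
\frac{(2-c)B}X=\frac{q\,\Theta}{2\beta}+\frac{2e\eta}\delta+\int_0^q\frac r{g^*}\Bigl[2Sw+2Du+D\Bigl(\frac{z_0+z_1}2-c\Bigr)\Bigr]dx,
\]
where
\[
\Theta=D\bigl(\delta m+6(1+\eta)+3\eta c\bigr)+6(1+\eta)(m-\delta c).
\]
Since $z_0+z_1>-6w$, the square bracket exceeds $4\kappa w+D(2u-w-c)$. Now $u-w=e^2/(u+w)\ge e^2(2-u-w)$ and $c<1+e^2$. So $2u-w-c\ge\eta^2(u-1)-e^2w$, and the bracket exceeds $(4\kappa-De^2)w>0$.

The coefficient of $c$ in $\Theta$ is negative. Using $c<m$ and then $D>m$, we get
\[
\Theta\ge m\bigl[D(\delta+3\eta)+6(1+\eta)(2-\delta)\bigr]=m\bigl[(3-\delta)^2+3\eta^2+3\eta(4-S)\bigr]>0 .
\]
Hence $B>0$. If $c\le0$, then $\Theta\ge6(1+\eta)\delta|c|$ and $2-c<4$, which gives the lower bound.

(iv) Suppose that $c\ge0$ and $G=0$. Then $eA=-B<0$, and $W>0$ by (ii). This contradicts \eqref{r3}. So $G$, taken for the root $c\ge0$, has constant sign on the connected set $\Omega_R\cup\Gamma$. On $\Gamma$ it is positive by \eqref{r3} and (i).
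\end{proof}

\subsection{The Jacobian}

Let $c\ge0$, and let subscripts $\pm$ refer to the roots $\pm c$. Put
\[
J=A_-G_+-A_+G_-=A_-B_+-A_+B_- .
\]

\begin{proposition}\label{jacR}
We have $J<0$ on $\Omega_R$. On $\Gamma$, $\det d\Phi\ne0$.
\end{proposition}

\begin{proof}
If $A_+\ge0$, then $J<0$ by Proposition \ref{sign}(i) and (iii). Suppose $A_+<0$; this includes the points of $\Gamma$. By \eqref{r3},
\[
\Lambda J=c\,(A_-W_++A_+W_-),\qquad
(\Lambda+4c\delta)W_-=3eD\Lambda(C_--A_-)-16\delta\eta^2\tau eA_- .
\]
By Proposition \ref{sign}, the second identity gives $W_->0$, and the definition of $W$ gives $W_+>0$. So $J<0$ on $\Omega_R$, and $J/c$ has a negative limit at each point of $\Gamma$. By \eqref{dX}, on $\Omega_R$
\begin{equation}\label{det}
\det d\Phi=\frac{2\beta}{\delta^2\eta^2}\cdot\frac{X_+-X_-}c\cdot\frac Jc .
\end{equation}
On $\Gamma$ the middle factor has the limit $-4\delta A/(SD)>0$.
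\end{proof}

\section{Study on the region $\Omega_C$}

Here $c=is$, with $s>0$ and $s^2+D^2=8\eta^2$. Put
\[
K=2\sum_{j\in\mathbf Z}|j|\,(|\mu_j|^2+|n_j|^2).
\]
Then $K>0$. Otherwise $N$ is constant, so $N=0$ by the first equation of \eqref{N}, and $T=\pm I$. But a nonzero solution of \eqref{F} satisfies $\frac d{dt}(|f|^2-|\tilde f|^2)=-s|F|^2/(2\rho)<0$, so it is neither periodic nor antiperiodic.

\begin{lemma}\label{energy}
We have $(A,B)\ne(0,0)$ and
\begin{equation}\label{K}
DK=4\delta(|A|^2+|B|^2)-\frac{8e\beta}{\delta s}\Im(A\bar B).
\end{equation}
\end{lemma}

\begin{proof}
Split $N=N^++N^-$, where $N^+$ consists of the positive powers of $\zeta$ and half the constant term. Comparing coefficients with \eqref{N} gives
\begin{align}
2\rho\,\theta P^+-cP^+-gn^+&=\chi(\zeta),\qquad
2\rho\,\theta Q^++cQ^++g^*n^+=\chi(1/\zeta),\label{t1}\\
4\rho\,\theta n^+-gQ^++g^*P^+&=\delta A+2en_1+\delta B(\zeta+\zeta^{-1})+\tfrac12\delta C(\zeta^2+\zeta^{-2}),\label{t2}
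\end{align}
where $\chi(\zeta)=eB-\frac12cC+\frac12\kappa n_0+\delta n_1\zeta+\frac12\delta n_0\zeta^2$.

Write \eqref{N} as $\theta N=\mathcal LN$. Since $c$ is imaginary and $g^*=\bar g$ on the circle, $\mathcal L$ is skew-Hermitian for the product $(N,N')=\av{P\bar P'+Q\bar Q'+2n\bar n'}$. Therefore
\[
K=\Re(\mathcal LN,N^+-N^-)=-2\Re(\mathcal LN^+,N^-).
\]
Let $P^\sharp,Q^\sharp,n^\sharp$ be $P^+,Q^+,n^+$ with conjugated coefficients. On the circle they equal $\overline{Q^-},\overline{P^-},\overline{n^-}$. So $(\mathcal LN^+,N^-)$ is the sum of the residues at $0$ and $-q$ of
\[
\bigl[c(P^+Q^\sharp-Q^+P^\sharp)+g(n^+Q^\sharp+Q^+n^\sharp)-g^*(n^+P^\sharp+P^+n^\sharp)\bigr]\frac{d\zeta}{2\rho\zeta}.
\]
At the zeros of $\rho$ we have $\chi=\chi_0+\chi_1\zeta$, with
\[
\chi_0=eB-\tfrac12(cC+Dn_0),\qquad\chi_1=\delta(en_1-n_0)/e .
\]
The residue at $0$ is $-e^{-1}\Re(\delta n_0\bar B+\chi_1\bar C)$. By \eqref{t1}, the residue at $-q$ is
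\[
\frac1\eta\Re\frac{(cP^++gn^+)\overline{(cQ^++g^*n^+)}}{\bar c}
=\frac1{\eta s}\Im\bigl(\chi(-q)\overline{\chi(-1/q)}\bigr)=\frac2{es}\Im(\chi_1\bar\chi_0).
\]
In the sum the terms containing $C$ cancel. Using \eqref{r1}, we are left with
\[
K=\frac{4\delta}s\Im(A\bar n_0+B\bar n_1).
\]
So $(A,B)\ne(0,0)$. Multiplying by $D$ and inserting \eqref{r1} and \eqref{r2} gives \eqref{K}.
\end{proof}

\begin{proposition}\label{jacC}
On $\Omega_C$ we have $\Im(A\bar B)\ne0$. Hence $X(is):\Omega_C\to\C$ is a local diffeomorphism.
\end{proposition}

\begin{proof}
The second claim follows from the first by \eqref{dX}. Suppose that $\Im(A\bar B)=0$. Then $D>0$ by Lemma \ref{energy}. All the relations used below are homogeneous, so we may multiply $N$ by a constant and assume that $A$ and $B$ are real. Lemma \ref{rel} gives
\begin{equation}\label{real}
y:=\Re n_1=\frac{2G}D,\quad \Im n_1=-\frac{sB}D,\quad \Im n_0=-\frac{sA}D,\quad \Re C=A-\frac{2\delta y}{3e}.
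\end{equation}
Put $\alpha=-eA=B-Dy/2$ and $K'=K-4A^2-2B^2-4|n_1|^2$. Then \eqref{K} implies
\begin{equation}\label{up}
K'+4y^2\le\frac1D\Bigl(\frac{12}\delta\alpha^2+2SB^2\Bigr).
\end{equation}
We show that the higher Fourier modes are too large for this. Define
\[
\mathcal P=\sum_{j\ge0}(-q)^j\Re\mu_{j+3},\qquad
\mathcal Q=\sum_{j\ge0}(-q)^j\Re\mu_{-1-j},\qquad
\mathcal N=\sum_{j\ge0}(-q)^j\Im n_{j+2}.
\]
Since $1-q^2=2\eta/(1+\eta)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{low}
K'\ge\frac{2\eta}{1+\eta}(6\mathcal P^2+2\mathcal Q^2+8\mathcal N^2).
\end{equation}
At $\zeta=-q$ we have $(1+\eta)g=D-S\eta$ and $(1+\eta)q^2g^*=D+S\eta$. At this point take the imaginary part of the first equation in \eqref{t1} and the real part of \eqref{t2}. With \eqref{real} they become
\begin{align}
\mathcal P+\frac{S\eta-D}{es}\mathcal N&=\frac1D\Bigl(\delta B+\frac{3(1+\eta)}\delta\alpha\Bigr),\label{e1}\\
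(S\eta+D)\mathcal P+(S\eta-D)\mathcal Q&=S(2+\eta)B-\Bigl(\frac{SD}6+4\eta+4\eta^2-\frac{D^2}3\Bigr)y.\label{e2}
\end{align}
Put $d=D/\eta\in(0,\sqrt8)$. Then $S^2-d^2=(12-d^2)e^2$, so $d<S<\sqrt{12}$.

{\it Case 1: $d^2\le7$.} Here
\[
\Bigl(\frac{S\eta-D}{es}\Bigr)^2=\frac{S-d}{S+d}\cdot\frac{12-d^2}{8-d^2}\le\frac{(\sqrt{12}-d)^2}{8-d^2}\le\frac32 .
\]
Apply Cauchy--Schwarz to \eqref{e1}, using \eqref{low} and $\frac16+\frac3{16}\le\frac38$. This yields
\begin{align*}
D^2(K'+4y^2)&\ge\frac{16\eta}{3(1+\eta)}\Bigl(\delta B+\frac{3(1+\eta)}\delta\alpha\Bigr)^2+16\eta(B-\alpha)^2\\
&\ge\eta\Bigl[\Bigl(\frac{48}{\delta^2}+16\Bigr)\alpha^2+\Bigl(\frac{8\delta^2}3+16\Bigr)B^2\Bigr]
\ge\eta\Bigl[\frac{55}\delta\alpha^2+13\delta B^2\Bigr].
\end{align*}
But $12d<34$ and $2Sd<4\sqrt8\,\delta<12\delta$. This contradicts \eqref{up}.

{\it Case 2: $d^2\ge7$.} Put $Y=\eta y$. The right side of \eqref{e2} is $S(2+\eta)(B-\lambda Y)$, where
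\[
\lambda=\frac1{2+\eta}\Bigl(\frac d6+\frac{4+\eta(4-d^2/3)}S\Bigr).
\]
Since $\sqrt7<S<4$ and $\sqrt8/6+4/\sqrt7<2$, we have $\frac13\le\lambda\le1$. Also $\frac16(S\eta+D)^2+\frac12(S\eta-D)^2\le\frac23S^2\eta^2$. So \eqref{low} and \eqref{e2} give
\[
\eta K'\ge\frac{3(2+\eta)^2}{1+\eta}(B-\lambda Y)^2\ge12(B-\lambda Y)^2 .
\]
Put $h=6/\delta$. As $4\delta^2\ge S^2+D^2\ge12$, we have $2<h<4$. Substitute $\alpha=B-Dy/2$ in \eqref{up}, use $4-3D/\delta\ge1$, and multiply by $\eta$:
\begin{equation}\label{last}
12(B-\lambda Y)^2+Y^2+2hYB\le\frac{2h+2\sqrt{12}}{\sqrt7}B^2 .
\end{equation}
The minimum of the left side over $Y$ is
\[
\Bigl(12-\frac{(12-h/\lambda)^2}{12+\lambda^{-2}}\Bigr)B^2\ge\Bigl(12-\frac{(12-h)^2}{13}\Bigr)B^2 .
\]
The last coefficient is concave in $h$. It exceeds $4.3$ at $h=2$ and $7$ at $h=4$. At these two points the affine coefficient on the right of \eqref{last} is less than $4.2$ and $5.7$. Hence $B=0$. Then \eqref{last} gives $y=0$, so $A=0$. This contradicts Lemma \ref{energy}.
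\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
(ii) Let $X_\Gamma(e)>0$ be the common value of $X_\pm$ on $\Gamma$. There $\Phi=(2X_\Gamma,X_\Gamma^2)$, so $X_\Gamma'\ne0$ by Proposition \ref{jacR}. Its limits are $X_*$ and $\infty$, by \eqref{circ} and Lemma \ref{infty}.

(i) By \eqref{dX} and Proposition \ref{sign}(i), $\partial_\beta X_->0$. For fixed $e$, $X_-$ thus increases from $0$ to $X_\Gamma(e)$. Hence each level set $\{X_-=\xi\}$ in $\Omega_R$, with $\xi>0$, is an analytic graph over an interval $e_\xi<e<1$. Here $e_\xi=0$ if $\xi\le X_*$, and $X_\Gamma(e_\xi)=\xi$ otherwise. Along this graph,
\[
\frac{dX_+}{de}=\frac{2\beta}{c\delta\eta^2}\cdot\frac J{A_-}>0 .
\]
As $e\downarrow e_\xi$, the graph tends to a point of $\Gamma$ or of $(0,1]\times\{0\}$. So $X_+\to\varphi(\xi)$, by \eqref{circ} in the second case. It follows that $(X_-,X_+)$ is an injective local diffeomorphism, and that $X_+>\varphi(X_-)\ge X_-$.

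It remains to prove that $X_+\to\infty$ along the graph as $e\to1$. By Lemma \ref{infty}, $\beta\to0$ along it. On a parabola $\beta/\eta^2={\rm const}$, \eqref{dX} and Proposition \ref{sign}(iii) give
\[
-\frac{d\log(X_+/X_-)}{d\log\eta}=\frac{2\beta}{c\delta e}\Bigl(\frac{B_+}{X_+}+\frac{B_-}{X_-}\Bigr)\ge1 .
\]
Start at a point with $\beta<1$, and increase $\eta$ along its parabola until $\beta=1$ or $\eta=1$. Until then we stay in $\Omega_R$, where $X_+>X_-$. Hence, at the starting point,
\[
X_+/X_-\ge\max(\beta,\eta^2)^{-1/2}.
\]
This tends to $\infty$ along the graph.

(iii) The closure of $\Omega_C$ is a closed Jordan domain with corners $(1,0)$, $(9,0)$ and $(6,1)$. The function $1/X(is)$ extends continuously to it. At $(9,0)$ this holds because $X_+=X_-$ there, and at $(6,1)$ the value is $0$ by Lemma \ref{infty}.

On the two sides $\beta=\beta_\pm(e)$ the function is real. The map $\nu\mapsto(4\sin^2\pi\bar\nu)^{-1}$ takes the half-strip $\frac12<\Re\nu<1$, $\Im\nu>0$ diffeomorphically onto a half-plane. By \eqref{circ}, the bottom side is mapped bijectively onto the arc that corresponds to $\Re(\nu^2)=\frac12$. This arc and the real segment joining its ends bound a Jordan domain $\mathcal D$, which corresponds to $\Re(\nu^2)<\frac12$.

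So the image of $\partial\Omega_C$ has winding number $\pm1$ about each point of $\mathcal D$, and $0$ about each nonreal point outside $\overline{\mathcal D}$. By Proposition \ref{jacC} the Jacobian has constant sign. Hence points of the first kind have exactly one preimage, and points of the second kind have none. The image of $\Omega_C$ is open, and points of the second kind are dense in $\C\setminus\mathcal D$. Thus the image is $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(ii) By Theorem \ref{T2}, $\Phi$ is injective on each of $\Omega_R$, $\Gamma$ and $\Omega_C$, and the three images are disjoint. Off $\Gamma$ we have $X_+\ne X_-$. So $\det d\Phi\ne0$ on $\Omega$, by \eqref{det} and Propositions \ref{jacR} and \ref{jacC}.

(i) There is a positive real multiplier exactly when one of $X_\pm$ lies in $(-\infty,0]$. On the connected set $\beta_+(e)\le\beta\le9$, both $X_\pm$ are real by \eqref{c} and continuity, and hence negative by (H1). For $\beta=0$ they vanish. On $\Omega$ and on $(0,9)\times\{0\}$ they are positive or nonreal. By \eqref{circ}, the points of $(0,9)\times\{0\}$ have distinct spectra. These satisfy $X_+=\varphi(X_-)$ with $X_-\le X_*$, or $\Re(\nu^2)=\frac12$. By Theorem \ref{T2} none of them occurs on $\Omega$. Together with (ii), this proves (i).

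(iii) Consider $\Psi=(X_+^{-1}+X_-^{-1},\,X_+^{-1}X_-^{-1})$. By Lemma \ref{infty} it extends continuously to the closure of the region, with the value $0$ for $e=1$. We have $X_+=X_-$ for $\beta=\beta_+(e)$. The same holds for $\beta=9$, where \eqref{op} is scalar. So $\Psi$ maps the boundary into the parabola $\{(2a,a^2):a\in\R\}$, and its degree at every point off this parabola is zero.

Consequently a point with $\det d\Phi\ne0$ and $X_+\ne X_-$ is never the only preimage of its value. The functions $\det d\Phi$ and $(X_+-X_-)^2$ are analytic on $(0,9)\times(0,1)$ and nonzero on $\Omega_R$. Their zero sets therefore have measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Points of $\Gamma$ are limits of hyperbolic points of $\Omega_C$, so they are not strongly stable. By (H4) and Theorem \ref{T2}, the union of the two stable regions thus corresponds to $\{\varphi(X_-)<X_+<4\}$. Write $X_-=4\sin^2\pi\nu_2$ with $\frac12<\nu_2<1$. This set has two components, given by $\nu_2>\sqrt3/2$ and $\nu_2<\sqrt3/2$.

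The first component corresponds to $\{0<\beta<\beta_s\}$, since that region is connected and $X_-\to0$ as $\beta\to0$. Write $X_+=4\sin^2\pi\nu_1$, with $\nu_1\in(0,\frac12)$ on the first component and $\nu_1\in(\frac12,1)$ on the second. Then $X_+>\varphi(X_-)$ becomes the stated inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (i) follows from \eqref{dX} and Proposition \ref{sign}.

For (ii), put $\xi=2-2\Re\omega\in(0,4]$. For $e>0$, each curve of (H3) lies in $\Omega_R\cup\Gamma$, and it meets $\Gamma$ at most once by Theorem \ref{T2}(ii). On each of its arcs in $\Omega_R$, one of $X_\pm$ is identically $\xi$. For the corresponding root $c$, \eqref{dX} gives
\[
A\,\frac d{de}\log\frac{\beta_i}{\eta^2}=-\frac{2B}{\eta^2}<0 .
\]
By continuity this also holds on $\Gamma$. So the derivative of $\beta_i/\eta^2$ never vanishes on $(0,1)$, and its sign can be read off near $e=0$.

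For $\omega=-1$ the two signs are given by the slopes in (H3). Otherwise write $\xi=4\sin^2\pi\nu$ with $0<\nu<\frac12$. By \eqref{circ}, the curves start at $c_1=1-2\nu^2>\frac12$ and $c_2=1-2(1-\nu)^2<\frac12$. As $|c_2|<c_1$, we have $\beta_1(0,\omega)<\beta_2(0,\omega)$. At $e=0$, $A=-\frac\delta2\,dX/dc$ has the sign of $c-\frac12$. This gives the two signs. In both cases $\beta_1<\beta_2$ for $e>0$ follows.
\end{proof}

\section{Further observations}

In the coordinates $\Phi$, the set where $-1$ is a multiplier lies on the line $(X_+-4)(X_--4)=0$. The arc $\Gamma$ lies on the parabola $(X_+-X_-)^2=0$, which is tangent to this line at $X_\pm=4$. So the five regions inside $\Omega$, and the unique quadratic contact of $\beta_m$ with $\beta_-$ found in \cite{HW1}, are the diffeomorphic image of an elementary figure. Our method does not give the single maximum of $\beta_m$ or the collision asymptotics of \cite{HW1,HW3}.

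By Corollary \ref{C3}, every resonance $j_1\nu_1+j_2\nu_2=j_0$ defines a nonsingular analytic curve, possibly empty or disconnected, in each stable region. Two resonances with independent vectors $(j_1,j_2)$ meet at most once in each region.

In the region $\beta_+(e)<\beta<9$ we have shown only that uniqueness fails. We do not know whether a spectrum can occur there more than twice.

\end{document}
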